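\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\done}{\hfill$\square$}

\title{A Short Proof of Global Stability for\\
Obstacle Avoidance via Hybrid Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the hybrid feedback of Berkane, Bisoffi and
Dimarogonas globally asymptotically stabilizes a target among ellipsoidal
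obstacles in $\R^n$. The idea is to rank the obstacles. After one avoidance
maneuver, the next is either around an obstacle of lower rank or farther out
around the same obstacle. The proof is elementary, covers all admissible
parameters, and bounds the number of jumps explicitly. We also correct the
formula for the escape region that appears in the hypothesis. The correction
changes nothing unless an obstacle is close to the target and one design
parameter is large. In that range, a three-dimensional example shows that the
uncorrected statement is false.
\end{abstract}

\section{Introduction}

Steering a vehicle to a target without collisions is a classical problem of
feedback design. Potential fields \cite{khatib} may create spurious local
minima. Navigation functions \cite{kr} remove them, but some undesired
equilibria persist under any continuous time-invariant feedback. Hybrid
feedback overcomes this limitation, as shown for one planar obstacle in
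\cite{smtt} and for one ball in $\R^n$ in \cite{ecc}.

Berkane, Bisoffi and Dimarogonas \cite{bbd} treated any finite number of
ellipsoids in $\R^n$. Their main result, \cite[Thm.~2]{bbd}, asserts global
asymptotic stability and a bounded number of jumps, provided that the
\emph{escape region} of each obstacle is clear of the other dilated
obstacles.\footnote{All statements about \cite{bbd}, and all numbering, refer
to the arXiv version of February 2021. We have not compared it with the
journal text.} Its proof computes the boundaries of the flow sets, applies
viability theory and a theorem on tangent cones to intersections, and then
obtains a uniform decrease of the distance to the target by a case analysis.
Later works handle general convex obstacles in the plane \cite{sbpt} and in
$\R^n$ \cite{spt}, but with different controllers. We know of no other proof
for the controller of \cite{bbd}.

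In this note we prove the theorem from two short lemmas, using no result of
\cite{bbd} and no viability theory. To each obstacle is attached a fixed
number $r_i$, the distance from its safety helmet to the target. When the
vehicle passes to another obstacle, this number drops. When it returns to the
same obstacle, the law of cosines shows that it is farther out by a fixed
amount. Each can happen only a bounded number of times. The progress of the
vehicle toward the target never has to be estimated.

One qualification is needed. The formula displayed in \cite{bbd} for the
escape region presumes that a certain angle is monotone. This is true when
$\|E_ic_i\|\ge2$, and also when the parameter $\mu_i$ is close to~$1$, but not
always. We define the region by the rays along which the vehicle escapes,
which is how \cite{bbd} describes and uses it. When the angle is increasing,
the two definitions agree and we obtain the theorem as printed. For the
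remaining parameters we prove the corrected theorem, and we show by an example
that the printed one can fail.

The controller, the numbers $r_i$ and the use of the escape region are due to
\cite{bbd}. Lemma~\ref{lem:avoid} below and the nonemptiness of the jump map
are condensed forms of facts found there. That each obstacle should be avoided
at most once is mentioned as motivation in \cite[Sec.~V-B]{bbd}, although the
proof there takes another route. Proving termination by showing that an
obstacle is left for good is familiar from the Bug algorithms \cite{ls}. A
planar hypothesis that orders blocking obstacles by distance is discussed in
\cite[Sec.~I]{sbpt}.

\emph{Structure.} Sections~\ref{sec:prelim}--\ref{sec:control} set up the
notation, the problem and the controller. Section~\ref{sec:main} states the
results, and Section~\ref{sec:example} the counterexample. The proofs are
collected in the Appendix.

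\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of an Ellipsoid}

The Euclidean norm is $\|\cdot\|$. For a symmetric positive definite matrix
$E$, let $\langle x,y\rangle:=x^\top E^2y$. We write $|x|=\|Ex\|$ and
$\angle(x,y)\in[0,\pi]$ for the norm and the angle of this inner product.
Given a center $c\in\R^n$, set
\[
d(x):=|x-c|^2,\qquad g(x):=\langle x,x-c\rangle .
\]
Expanding the products gives, for $x\in\R^n$ and $s\in\R$,
\begin{align}
d(x)-2g(x)&=|c|^2-|x|^2,\label{eq:cos}\\
g(sx)&=s\,g(x)-s(1-s)|x|^2,\label{eq:ray}\\
\tfrac{\mathrm d}{\mathrm dt}\,d(x)&=-2k_0\,g(x)
\quad\text{along }\dot x=-k_0x.\label{eq:ddot}
\end{align}

\subsection{Hybrid Systems Framework}

Solutions are understood as in \cite{gst}. A solution may follow a
differential equation while it is in the flow set, and may jump when it is in
the jump set. It is \emph{maximal} if it has no proper extension, and
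\emph{complete} if its total flow time or its number of jumps is infinite. A
compact set is \emph{globally asymptotically stable} if it is Lyapunov stable
and every maximal solution is complete and converges to it.

\section{Problem Formulation}\label{sec:problem}

The vehicle obeys $\dot x=u$ in $\R^n$, and the target is the origin. For each
$i\in\II:=\{1,\dots,I\}$ a pair $(c_i,E_i)$ is given. A subscript $i$ marks the
objects of Section~\ref{sec:prelim} built from this pair, so that
$|c_i|_i=\|E_ic_i\|$. The obstacles and the free workspace are
\[
\OO_i:=\{d_i\le1\},\qquad \W:=\{d_i\ge1\text{ for all }i\in\II\}.
\]

\begin{assumption}\label{ass}
$n\ge2$, $|c_i|_i>1$ for all $i$, and the obstacles are pairwise disjoint.
\end{assumption}

The objectives are that $x$ stay in $\W$ and that the target be globally
asymptotically stable.

\section{Hybrid Control for Obstacle Avoidance}\label{sec:control}

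We recall the controller of \cite{bbd}, written in terms of $d_i$ and $g_i$.
The state is $(x,i,m)\in\K:=\W\times\II\times\MM$, where
$\MM:=\{-1,0,1\}$. Mode $m=0$ is stabilization, and modes $m=\pm1$ are
avoidance of obstacle~$i$.

\subsection{Control Input}

The parameters are gains $k_{-1},k_0,k_1>0$ and, for each $i$, numbers
satisfying
\begin{subequations}\label{eq:par}
\begin{gather}
0<\delta_i<\epsilon_i<1,\qquad 0<\eta_i<\gamma_i,\\
0<\psi_i<\bar\psi_i<\theta_i<\pi/2,\\
\delta_i^{-2}+\gamma_i<|c_i|_i\cos\theta_i.\label{eq:parc}
\end{gather}
\end{subequations}
These are the ranges of \cite[Table~I]{bbd}, whose parameters
$1<\nu_i<\mu_i$ are related to ours by
\[
\eta_i=\tfrac14|c_i|_i^2(1-\nu_i^{-2}),\qquad
\gamma_i=\tfrac14|c_i|_i^2(1-\mu_i^{-2}).
\]
In particular, the bound $\bar\theta_i$ of that table satisfies
$|c_i|_i\cos\bar\theta_i=\delta_i^{-2}+\gamma_i$.

Choose $p_1^i\ne c_i$ with $\angle_i(p_1^i-c_i,-c_i)=\theta_i$. Let $p_{-1}^i$
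be its reflection in the line $\R c_i$, with respect to
$\langle\cdot,\cdot\rangle_i$. The vectors $q_m^i:=p_m^i-c_i$ then satisfy
\begin{equation}\label{eq:q}
\angle_i(q_{\pm1}^i,-c_i)=\theta_i,\qquad
\angle_i(q_1^i,q_{-1}^i)=2\theta_i .
\end{equation}
With $y:=x-c_i$, the input is
\begin{equation}\label{eq:u}
u=\kappa(x,i,m):=
\begin{cases}
-k_0x,&m=0,\\[2pt]
k_m\Big(q_m^i-\dfrac{\langle q_m^i,y\rangle_i}{|y|_i^2}\,y\Big),&m=\pm1 .
\end{cases}
\end{equation}

\subsection{Flow and Jump Sets}

The dilated obstacle, its \emph{safety helmet} and the \emph{rim} of the
helmet are
\begin{align*}
\D_i&:=\{d_i\le\delta_i^{-2}\},\\
\HH_i&:=\{1\le d_i\le\delta_i^{-2},\ g_i\ge-\gamma_i\},\\
\B_i&:=\{1\le d_i\le\delta_i^{-2},\ g_i=-\gamma_i\}.
\end{align*}
For $m=\pm1$, let $\beta_m^i(x):=\angle_i(x-c_i,-q_m^i)$. Define
\begin{align*}
\J_0^i&:=\W\cap\{d_i\le\epsilon_i^{-2}\text{ and }g_i\ge-\eta_i\},\\
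\F_0^i&:=\W\cap\{d_i\ge\epsilon_i^{-2}\text{ or }g_i\le-\eta_i\},\\
\F_m^i&:=\W\cap\HH_i\cap\{\beta_m^i\ge\psi_i\},\\
\J_m^i&:=\W\cap\{d_i\ge\delta_i^{-2}\text{ or }g_i\le-\gamma_i
\text{ or }\beta_m^i\le\psi_i\}.
\end{align*}
These sets are closed, and $\J_0^i\subset\HH_i\subset\D_i$. They are the sets
of \cite{bbd}, because in the notation used there
$\|\bar E_i(x-\bar c_i)\|^2=1+4g_i(x)/|c_i|_i^2$.

\subsection{Hybrid Mode Selection}

During flow, $\dot x=\kappa(x,i,m)$ and $(i,m)$ is constant. At jumps, $x$ is
unchanged.
\begin{itemize}
\item In mode $0$ the state may flow if $x\in\bigcap_j\F_0^j$. If
$x\in\J_0^j$, it may jump to $(x,j,m')$ for any $m'=\pm1$ with
$\beta_{m'}^j(x)\ge\bar\psi_j$. We call such a jump an \emph{entry} to
obstacle~$j$.
\item In mode $m=\pm1$ the state may flow if $x\in\F_m^i$. If $x\in\J_m^i$, it
may jump to $(x,i,0)$.
\end{itemize}

\section{Main Result}\label{sec:main}

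Assumption~\ref{ass} and \eqref{eq:par} are in force throughout.

\subsection{Forward Invariance}

The first lemma describes an avoidance maneuver.

\begin{lemma}\label{lem:avoid}
Let $m=\pm1$. Along $\dot x=\kappa(x,i,m)$, the function $d_i$ is constant and
$\beta_m^i$ is nondecreasing, and no trajectory stays in $\F_m^i$ forever. The
first jump after an entry at $x\in\J_0^i$ takes place at a point $z\in\B_i$
with $d_i(z)=d_i(x)$.
\end{lemma}

\begin{theorem}\label{thm:inv}
If the sets $\D_i$ are pairwise disjoint, then every maximal solution from
$\K$ stays in $\K$ and is complete.
\end{theorem}

\subsection{Global Asymptotic Stability}

After a maneuver, the vehicle moves along a ray from the rim toward the
origin. Each level $d\in[1,\delta_i^{-2}]$ of $d_i$ meets the rim, because
$d+\gamma_i<|c_i|_i$. Let $z\in\B_i$ lie on that level and put $w:=|z|_i$. Then
$\langle z,c_i\rangle_i=w^2+\gamma_i$. Together with \eqref{eq:cos}, this shows
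that $\angle_i(z,c_i)=\vartheta_i(d)$, where
\begin{equation}\label{eq:angle}
\cos\vartheta_i(d)=\frac{w+\gamma_i/w}{|c_i|_i},\qquad
w^2=|c_i|_i^2-2\gamma_i-d .
\end{equation}
This is the angle denoted $\vartheta_i(d^{-1/2},\mu_i)$ in \cite{bbd}. Set
$r_i:=\min_{x\in\HH_i}\|x\|$, which is positive since
$d_i(0)=|c_i|_i^2>\delta_i^{-2}$. The \emph{escape region} is
\begin{multline}\label{eq:R}
\RR_i:=\big\{x:\ \|x\|\ge r_i,\ d_i(x)\ge\delta_i^{-2},\ g_i(x)\le0,\\
\angle_i(x,c_i)\in\vartheta_i([1,\delta_i^{-2}])\big\}.
\end{multline}
The hypothesis of the main theorem is
\begin{equation}\label{eq:hyp}
\D_i\cap\D_j=\emptyset\ \text{ and }\ \RR_i\cap\D_j=\emptyset
\quad\text{for all }i\ne j .
\end{equation}

The second lemma says where the next entry can occur.

\begin{lemma}\label{lem:next}
Assume \eqref{eq:hyp}. Let $z\in\B_i$ and $s\in(0,1]$, and suppose that
$x:=sz\in\J_0^j$.
\begin{enumerate}
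\item[(a)] If $j\ne i$, then $r_j<r_i$.
\item[(b)] If $j=i$, then $d_i(x)\ge d_i(z)+2(\gamma_i-\eta_i)$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Then $\A:=\{0\}\times\II\times\MM$ is globally
asymptotically stable, and no solution has more than $1+2\sum_{i\in\II}N_i$
jumps, where
\[
N_i:=1+\frac{\epsilon_i^{-2}-1}{2(\gamma_i-\eta_i)} .
\]
\end{theorem}

\emph{Relation to \cite[Thm.~2]{bbd}.} That theorem also assumes
\emph{sufficient disjointness} of the obstacles, which we do not need. Its
escape region, which we call $\RR_i'$, is given by \eqref{eq:R} with the last
condition replaced by
\[
\vartheta_i(1)\le\angle_i(x,c_i)\le\vartheta_i(\delta_i^{-2}).
\]
The function $w+\gamma_i/w$ is increasing for $w^2\ge\gamma_i$. By
\eqref{eq:angle}, $\vartheta_i$ is therefore increasing on
$[1,\delta_i^{-2}]$, and $\RR_i'=\RR_i$, whenever
\begin{equation}\label{eq:mono}
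\delta_i^{-2}+3\gamma_i\le|c_i|_i^2 .
\end{equation}
Under \eqref{eq:mono}, then, Theorem~\ref{thm:main} contains
\cite[Thm.~2]{bbd} exactly as printed. By \eqref{eq:parc}, condition
\eqref{eq:mono} holds if $2\gamma_i\le|c_i|_i^2-|c_i|_i$, that is, if
$\mu_i^{-2}\ge2/|c_i|_i-1$. This is automatic when $|c_i|_i\ge2$. Otherwise it
holds for $\mu_i$ close to $1$, which is the tuning proposed in
\cite[Lemma~9]{bbd}.

Without \eqref{eq:mono}, the set $\RR_i'$ can miss rays that start on the rim,
whereas Step~3b in the proof of \cite[Lemma~11]{bbd} needs all of them.
Section~\ref{sec:example} shows that no other proof can fill this gap.

\subsection{Complementary Properties}

The same argument yields a sharper count. It also recovers the result on
spheres, \cite[Thm.~3]{bbd}.

\begin{proposition}\label{prop:extra}
(a) If \eqref{eq:hyp} holds and \eqref{eq:mono} holds for all $i$, then a
solution has at most one entry to each obstacle, and at most $2I+1$ jumps.

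(b) If $E_i=\lambda_iI_n$ for all $i$ and the sets $\D_i$ are pairwise
disjoint, then $\A$ is globally asymptotically stable and the number of jumps
is bounded.
\end{proposition}

\section{A Counterexample}\label{sec:example}

This section only explains why $\RR_i'$ must be replaced by $\RR_i$. Nothing
above depends on it.

In \cite[Def.~3]{bbd}, disjoint obstacles are called sufficiently disjoint if
$\RR_i^*\cap\OO_j=\emptyset$ for all $i\ne j$. Here $\RR_i^*$ is a certain
subset of
\[
\big\{x\ne0:\ \cos\angle_i(x,c_i)=(1-|c_i|_i^{-2})^{1/2},\ g_i(x)\le0\big\}.
\]
The last set consists of the tangent segments from the origin to $\OO_i$.
Hence $\RR_i^*$ lies in the convex hull $\G_i$ of $\{0\}\cup\OO_i$.

\begin{proposition}\label{prop:counter}
There are three obstacles in $\R^3$, and parameters satisfying \eqref{eq:par},
such that the sets $\D_i$ are pairwise disjoint, $\G_i\cap\OO_j=\emptyset$ for
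$i\ne j$, and every $\RR_i'$ is empty, yet some complete solution does not
converge to $\A$.
\end{proposition}

All the printed hypotheses of \cite[Thm.~2]{bbd} hold in this example. The
obstacles are thin ellipsoids along the three coordinate planes. Each one
receives the vehicle on one coordinate axis and releases it, farther from the
target, on the next.

\section{Conclusions}

Global asymptotic stability of the hybrid feedback of \cite{bbd} follows from
a ranking of the obstacles and the law of cosines. With the escape region
defined by \eqref{eq:R}, the result holds for all admissible parameters and
comes with an explicit bound on the number of jumps. A design based on the
original formula should also check inequality \eqref{eq:mono}.

\appendix

\subsubsection{Proof of Theorem~\ref{thm:inv}}
The flow sets are closed subsets of $\W$ and jumps do not move $x$, so
solutions stay in $\K$. Suppose that a maximal solution is not complete. Then
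it has a last interval of flow, of finite and possibly zero length. On that
interval $x$ and $\dot x$ are bounded, so by maximality the solution has an end
point $(x,i,m)\in\K$. We show that it can be continued from there.

Suppose the end point is in the jump set. A jump is clearly available if
$m=\pm1$. If $m=0$ and $x\in\J_0^j$, then \eqref{eq:q} and the triangle
inequality for angles give
$\beta_1^j(x)+\beta_{-1}^j(x)\ge2\theta_j>2\bar\psi_j$, so an entry is
available.

Suppose it is not in the jump set. If $m=0$, then for each $j$ either
$d_j>\epsilon_j^{-2}$ or $g_j<-\eta_j$. These inequalities persist for a short
time along the flow. Either one keeps $d_j\ge1$, the second by
\eqref{eq:ddot}. If $m=\pm1$, the inequalities $d_i<\delta_i^{-2}$,
$g_i>-\gamma_i$ and $\beta_m^i>\psi_i$ persist for a short time. Moreover $x$
stays in $\W$, because $d_i$ is constant (Lemma~\ref{lem:avoid}) and $\D_i$
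meets no other obstacle. In both cases the solution can flow.\done

\subsubsection{Proof of Theorem~\ref{thm:main}}
Since $d_i(0)>\delta_i^{-2}$ for all $i$, every small ball about the origin
misses all the sets $\D_i$. A solution starting in such a ball jumps at most
once, to mode $0$, and then obeys $\dot x=-k_0x$. Thus $\A$ is stable.

Consider two successive entries of a solution, the first to obstacle $i$. By
Lemma~\ref{lem:avoid}, the solution returns to mode $0$ at a point $z\in\B_i$,
with $d_i$ unchanged. The second entry is therefore at a point $sz$ with
$s\in(0,1]$. By Lemma~\ref{lem:next}, either it is to an obstacle $j$ with
$r_j<r_i$, or it is again to obstacle $i$ and $d_i$ has grown by at least
$2(\gamma_i-\eta_i)$.

It follows that the entries to any given obstacle $i$ are consecutive. As
$d_i\in[1,\epsilon_i^{-2}]$ at each of them, there are at most $N_i$. Entries
alternate with jumps to mode $0$, which gives the bound on the number of jumps.

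By Theorem~\ref{thm:inv}, a maximal solution flows forever after its last
jump. By Lemma~\ref{lem:avoid} it does so in mode $0$, and hence $x\to0$.\done

\subsubsection{Proof of Lemma~\ref{lem:avoid}}
Drop the indices and put $y=x-c$. By \eqref{eq:u},
$\langle y,\dot y\rangle=0$, so $d=|y|^2$ is constant. Differentiating
$\cos\beta=-\langle q,y\rangle/(|q||y|)$ then gives
\[
\tfrac{\mathrm d}{\mathrm dt}\cos\beta
=-k\,\frac{|q|}{|y|}\,(1-\cos^2\beta).
\]
So $\beta$ is nondecreasing, and $\beta\to\pi$ unless $\beta\equiv0$. On a
trajectory staying in $\F_m^i$ forever we would thus have $y\to|y|\,q/|q|$,
with $1\le|y|\le\delta^{-1}$. By \eqref{eq:q} and \eqref{eq:parc},
\[
g=d+\langle y,c\rangle\ \to\ d-|y||c|\cos\theta
\le\delta^{-2}-|c|\cos\theta<-\gamma,
\]
which contradicts $g\ge-\gamma$ on $\F_m^i$.

At an entry we have $d<\delta^{-2}$, $\beta>\psi$ and $g>-\gamma$. The flow
preserves the first two inequalities, so the next jump requires $g\le-\gamma$.
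Since $g\ge-\gamma$ during flow, that jump takes place on the rim.\done

\subsubsection{Proof of Lemma~\ref{lem:next}}
(a) Since $x\in\J_0^j\subset\D_j$, hypothesis \eqref{eq:hyp} gives
$d_i(x)>\delta_i^{-2}$ and $x\notin\RR_i$. Also $g_i(x)\le0$ by
\eqref{eq:ray}, and $\angle_i(x,c_i)=\angle_i(z,c_i)=\vartheta_i(d_i(z))$. The
only condition in \eqref{eq:R} that can fail is therefore $\|x\|\ge r_i$. As
$x\in\HH_j$, we get $r_j\le\|x\|<r_i$.

(b) By \eqref{eq:cos} and $|x|_i\le|z|_i$,
\[
d_i(x)-d_i(z)\ge2g_i(x)-2g_i(z)\ge2(\gamma_i-\eta_i).
\]
\done

\subsubsection{Proof of Proposition~\ref{prop:extra}}
(a) It suffices to exclude case (b) of Lemma~\ref{lem:next}. In that case
$x=sz\in\HH_i$, so \eqref{eq:cos} and \eqref{eq:mono} give
\[
s|z|_i^2\ge|x|_i^2\ge|c_i|_i^2-2\gamma_i-\delta_i^{-2}\ge\gamma_i .
\]
Then \eqref{eq:ray} yields $g_i(x)\le-\gamma_i<-\eta_i$, contrary to
$x\in\J_0^i$.

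(b) The sets $\RR_i$ were used only to bound the number of entries. For an
entry at $x$ and the subsequent jump at $z$, Lemma~\ref{lem:avoid} and
\eqref{eq:cos} give
\[
\lambda_i^2\big(\|x\|^2-\|z\|^2\big)=2g_i(x)-2g_i(z)\ge2(\gamma_i-\eta_i).
\]
The norm does not increase in mode $0$, and entries occur in a bounded set.
Their number is therefore bounded.\done

\subsubsection{Proof of Proposition~\ref{prop:counter}}
For all three obstacles we take
\[
|c_i|_i^2=2,\quad \delta_i^{-2}=1.02,\quad \epsilon_i^{-2}=1.01,\quad
\gamma_i=\tfrac38,\quad \eta_i=\tfrac14,
\]
and the same small angles $\psi_i<\bar\psi_i<\theta_i$. Then \eqref{eq:par}
holds because $1.395<\sqrt2$. In \eqref{eq:angle} we have
$w^2=\frac54-d<\gamma_i$, so $\vartheta_i$ is strictly decreasing and
$\RR_i'=\emptyset$.

\emph{Step 1: a planar maneuver.} Consider a single obstacle in $\R^2$ with
these parameters, with $E=I_2$ and with center $a$, $\|a\|^2=2$. Choose $P$
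with $d(P)=1.01$ and $g(P)>0$. Take $g(P)$ so small that the line $\R P$, which
is then almost tangent to the circle $\{d=1.01\}$, misses the obstacle. By
Theorem~\ref{thm:inv} and Lemma~\ref{lem:avoid}, a solution with an entry at
$P$ returns to mode $0$ at a rim point $Q$ with $d(Q)=1.01$.

By \eqref{eq:angle}, $\cos\angle(Q,a)\ge2\sqrt{3/8}/\sqrt2>1/\sqrt2$, so the
line $\R Q$ meets the obstacle. Hence $P$ and $Q$ are linearly independent. All
points of the disc $\{d\le1.02\}$ have norm between $0.4$ and $2.5$, so $sP$ or
$sQ$ lies in this disc only if $1/7<|s|<7$.

\emph{Step 2: the obstacles.} For $N>0$, define the isomorphism
\[
Tx:=\big(x_1P+\tfrac1{50}x_2Q,\ Nx_3\big)\in\R^2\times\R .
\]
Let $E_1:=(T^\top T)^{1/2}$, so that $|x|_1=\|Tx\|$. Let $c_1$ and
$p_{\pm1}^1$ be the preimages under $T$ of the corresponding points of Step~1,
placed in $\R^2\times\{0\}$. Obtain the data of obstacles $2$ and $3$ by
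applying the cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$ of the
standard basis. Indices are now taken modulo $3$.

Let $\Pi_i$ be the plane spanned by $e_i$ and $e_{i+1}$. Each of $\OO_i$,
$\D_i$ and $\G_i$ lies within distance $2/N$ of its section by $\Pi_i$, and
these compact sections do not depend on $N$. For large $N$, it is thus enough
to check the following claims for the sections. Note that
$\Pi_i\cap\Pi_{i+1}=\R e_{i+1}$.
\begin{itemize}
\item $\D_i\cap\D_{i+1}=\emptyset$. Indeed, $se_{i+1}$ lies in $\D_i$ only if
$|s|>50/7$, and in $\D_{i+1}$ only if $|s|<7$.
\item $\G_i\cap\OO_j=\emptyset$ for $j\ne i$. Indeed, the axis $\R e_k$ misses
$\OO_k$, and so meets $\G_k$ only at the origin. Use $k=i+1$ if $j=i+1$, and
$k=i$ if $j=i-1$.
\item The segment from $50e_2$ to $e_2$ misses $\D_3$, because it misses
$\Pi_3$.
\end{itemize}

\emph{Step 3: the solution.} Start at $e_1\in\J_0^1$ in mode $0$. The maneuver
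of Step~1, transported to $\Pi_1$, stays in $\D_1\cap\W$. It leads to $50e_2$,
where the solution jumps to mode $0$.

On the segment from $50e_2$ to $e_2$, identity \eqref{eq:ray} gives $g_1<0$ and
$g_2>0$. By \eqref{eq:ddot}, as the vehicle moves along this segment, $d_1$
increases from $1.01$ and $d_2$ decreases to $1.01$. Also $d_3>1.02$. The
segment therefore lies in $\bigcap_j\F_0^j$, and the solution can flow to
$e_2\in\J_0^2$.

By symmetry it continues through $50e_3$, $e_3$ and $50e_1$ back to $e_1$.
Repeating this cycle gives a complete solution that does not converge to
$\A$.\done

\end{document}
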